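\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cF}{\mathcal{F}}

\title{Odd values of the partition function and theta vectors mod 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p(n)$ be the number of partitions of $n$, and let $\varepsilon>0$. We show that for large $x$ there are at least $x^{13/16-\varepsilon}$ integers $n\le x$ with $p(n)$ odd, and the same is true with $p(n)$ even. The best exponent in the literature is Wang's $3/4$. The proof uses Vojta's truncated inequality for hyperplanes, a proof of which was announced in December 2026. The rest of the argument is unconditional. It takes a Hecke image of the generating function of $p(n)$, which has a pole of high order, and makes from it a non-zero holomorphic vector-valued modular form mod $2$ of bounded weight. Such a form must have many non-zero coefficients of low order.
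\end{abstract}

\section{Introduction}
\label{section1}

Let $p(n)$ be the partition function, and let $\mathrm{odd}(x)$ and $\mathrm{even}(x)$ count the $n\le x$ for which $p(n)$ is odd and even respectively. Kolberg \cite{Ko} proved that both counts are unbounded, and Parkin and Shanks \cite{PS} conjectured that each is asymptotic to $x/2$. Nicolas, Ruzsa and S\'ark\"ozy \cite{NRS} obtained lower bounds $x^{1/2-o(1)}$. These were sharpened, with no change in the exponent, by Bella\"{\i}che and Nicolas \cite{BN}, by Bella\"{\i}che, Green and Soundararajan \cite{BGS}, and by others. Recently Wang \cite{W} has shown that both counts are $\gg x^{3/4}/(\log x\log\log x)$. He applies a Hecke operator to the generating function and multiplies by a theta series; multiplication by a theta series is central to \cite{BGS} as well.

This note raises the exponent to $13/16-\varepsilon$. It works with the same series as \cite{W}, in a slightly different normalization.

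\begin{definition}
\label{def1.1}
$c(m)$ in $Z/2$ is the reduction of $p((m+1)/24)$ when $m\ge -1$ and $m\equiv 23 \pmod{24}$, and is $0$ otherwise. For a prime $n>3$,
\[
P_n=\sum_m c(nm)q^{m/3}+\sum_m c(m)q^{nm/3}.
\]
\end{definition}

We multiply $P_n$ by the vector of unary theta series attached to the residue classes mod $N$, and keep only the exponents divisible by a large power $K$ of $2$. When $Nn\le K^2/16$, the resulting vector has at most one polar term, up to symmetry. The part of this vector whose exponents lie in another class mod $8$ is then holomorphic, and section \ref{section2} bounds its weight. In section \ref{section3} we use an Eisenstein series to show that one such part is non-zero, and we prove that a non-zero holomorphic vector has $\gg\sqrt N$ components of bounded order. Section \ref{section4} translates this into $\gg \sqrt N$ integers $m\le 15K$ for which $c(mn)$ differs from $c(mn')$, with $n'$ a second prime.

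The gain comes from letting $N$ run through about $K^{1/3}$ different square classes, which is done in section \ref{section5}. We then need to know that no $m$ arises from too many $N$. For this we use the following statement, in which $\rad$ is the product of the distinct prime factors.

\begin{quote}
(V) \emph{Let $\Lambda_1,\ldots,\Lambda_t$, $t>s$, be linear forms in $x_0,\ldots,x_s$ with integer coefficients, any $s+1$ of them linearly independent, and let $\delta>0$. There are a constant $C$ and a non-zero homogeneous polynomial $G$, divisible by each $\Lambda_i$, such that
\[
(\max|x_i|)^{t-s-1-\delta}\le C\cdot\rad\big(\Lambda_1(x)\cdots\Lambda_t(x)\big)
\]
for every primitive integer vector $x$ with $G(x)\ne0$.}
\end{quote}

This is Vojta's inequality with truncated counting function, Conjecture 2.3 of \cite{V}, for rational points of projective space and hyperplanes in general position. It is a special case of Theorem A of the preprint \cite{O}. I haven't checked the proof given there. A reader who doesn't wish to rely on it should read the main result, Theorem \ref{theorem5.5}, as conditional on (V), which enters only through Lemma \ref{lemma5.1}. The Parkin--Shanks conjecture itself, and even positive density for either parity, remain open.

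\section{Preliminaries in odd level}
\label{section2}

Fix a valuation ring $\mathcal O$ of $\bar Q\subset \mathbb C$ lying over $2$, with residue field $k$. Let $Z_{(2)}$ be the ring of rationals with odd denominator. For $\nu$ in $Z_{(2)}$, $e(\nu)$ in $k$ is the reduction of $\exp(2\pi i\nu)$. Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

For odd $L\ge3$, let $Y(L)$ be the connected affine modular curve of full level $L$ over $k$, and let $\cF$ be the union of the function fields of the $Y(L)$. We identify $f$ in $\cF$ with its expansion $\sum a_\nu q^\nu$ at $\infty$, where the $\nu$ lie in $Z_{(2)}$, and write $\ord f$ for the smallest exponent that appears. The group $SL_2(Z)$ acts on $\cF$ on the right, with fixed field $k(j)$. The element $-1$ acts trivially, and $T$ takes $q^\nu$ to $e(\nu)q^\nu$.

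\begin{definition}
\label{def2.1}
For $w$ in $Z$, $M(w)$ consists of the $f$ in $\cF$ that, on some $Y(L)$, are regular at the ordinary points and have order $\ge -w$ at each supersingular point.
\end{definition}

The maps between the $Y(L)$ are \'etale, so the choice of $L$ doesn't matter. Each $M(w)$ is stable under $SL_2(Z)$, and $M(w)M(w')\subset M(w+w')$. The Hasse invariant $H$ has weight $1$, expansion $1$ at every cusp, and simple zeros at the supersingular points. So multiplication by $H^w$ identifies $M(w)$ with the Katz forms of weight $w$ and odd level, poles being allowed at the cusps. We'll use the following standard facts; see \cite{Ka} and \cite{KM}.

\begin{theorem}
\label{theorem2.2}
\leavevmode
\begin{enumerate}
\item[(a)] Let $f$ be a weakly holomorphic form of integer weight $w$ for $\Gamma(L)$, $L$ odd, whose expansion has coefficients in $\mathcal O$. Then the same holds for each $f|_w\gamma$. The reduction $\bar f$ is in $M(w)$, and $f|_w\gamma$ reduces to $\bar f|\gamma$.
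\item[(b)] If $f\ne0$ in $M(w)$ has level $L$, the average of $\ord(f|\gamma)$ over $SL_2(Z/L)$ is at most $w/12$.
\item[(c)] On $Y(L)$ the function $j$ and the differential $dq/q=dj/j$ are regular. They vanish only at the supersingular points, to orders $12$ and $2$ respectively.
\end{enumerate}
\end{theorem}

Here (a) is the $q$-expansion principle and (b) is the valence formula. For (c), $j=H^{12}/\Delta$, while $dq/q$ corresponds to $H^2$ under the Kodaira--Spencer isomorphism. Note that in characteristic $2$, $j=q^{-1}\prod(1-q^{8i})^{-3}$, so that all the exponents in $j$ are $-1$ mod $8$.

\begin{lemma}
\label{lemma2.3}
An element of $M(-1)$ fixed by $SL_2(Z)$ has constant term $0$.
\end{lemma}

\begin{proof}
It is a polynomial in $j$ that vanishes at $j=0$. If $i>0$ is $2^a$ times an odd number, then so is each exponent in $j^i$.
\end{proof}

\begin{definition}
\label{def2.4}
$U$ takes $\sum a_\nu q^\nu$ to $\sum a_{2\nu}^{1/2}q^\nu$, the sums running over $Z_{(2)}$. For $0\le i\le7$, $\pi_i$ takes $\sum a_\nu q^\nu$ to the sum of the terms with $\nu\equiv -i \pmod{8Z_{(2)}}$.
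\end{definition}

\begin{lemma}
\label{lemma2.5}
$U$ and the $\pi_i$ map $\cF$ to itself and commute with $SL_2(Z)$. Furthermore:
\begin{enumerate}
\item[(a)] $U$ maps $M(2+w)$ into $M(2+\lceil w/2\rceil)$ for $w\ge0$.
\item[(b)] $\pi_i$ maps $M(3)$ into $M(24)$.
\item[(c)] If $f$ is in $M(3)$ and $f=\pi_if$ with $i$ odd, then $f$ is in $M(-4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Cartier operator takes $f\,dq/q$ to $(Uf)\,dq/q$. It commutes with automorphisms, and takes a pole of order $\le w$ to one of order $\le\lceil w/2\rceil$. With Theorem \ref{theorem2.2}(c) this gives the assertions about $U$. Since the exponents in $j$ are $-1$ mod $8$,
\[
\pi_if=j^i\cdot\big(U^3(j^{-i}f)\big)^8 .
\]
So $\pi_i$ preserves $\cF$ and commutes with $SL_2(Z)$. If $f$ is in $M(3)$, then $j^{-i}f$ is in $M(3+12i)$. By (a), $\pi_if$ is in $M(w)$ with $w=16+8\lceil(1+12i)/8\rceil-12i\le24$. In the situation of (c), the displayed formula shows that the order of $f$ at each supersingular point is $\equiv 12i\equiv4 \pmod 8$. As this order is $\ge-3$, it is $\ge4$.
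\end{proof}

\begin{lemma}
\label{lemma2.6}
$P_n$ is in $M(0)$, $P_n|S=P_n$ and $P_n|T=e(-n/3)P_n$. Also,
\[
P_n=q^{-n/3}+\sum_{0<m<n}c(mn)q^{m/3}+O(q^{n/3}).
\]
\end{lemma}

\begin{proof}
(Compare section 2 of \cite{W}.) The function $f=E_4/\eta^8$ transforms under $SL_2(Z)$ by a character $\chi$ of $SL_2(Z/3)$ of order $3$. It reduces to $q^{-1/3}\prod(1-q^{8i})^{-1}=\sum c(m)q^{m/3}$. Let $g=\sum f(Az)$, where $A$ runs over $\left(\begin{smallmatrix}n&0\\0&1\end{smallmatrix}\right)$ and the $\left(\begin{smallmatrix}1&3b\\0&n\end{smallmatrix}\right)$, $0\le b<n$. Then $g$ has integer coefficients and reduces to $P_n$.

Each $A$ is congruent mod $3$ to $\pm A_0$, where $A_0$ is the first of these matrices. For $\gamma$ in $SL_2(Z)$ we have $A\gamma=\gamma'A'$, where $A\mapsto A'$ is a permutation and $\gamma'\equiv\pm A_0\gamma A_0^{-1} \pmod 3$. So $g|\gamma=\chi(A_0\gamma A_0^{-1})g$, and $g$ is fixed by $\Gamma(3)$ and by $S$. Now apply Theorem \ref{theorem2.2}(a). The remaining assertions can be read off from Definition \ref{def1.1}.
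\end{proof}

\section{Vectors attached to the Weil representation}
\label{section3}

Throughout this section $N>1$ is prime to $6$, and $a$ is a unit mod $N$.

\begin{definition}
\label{def3.1}
A vector of type $(N,a)$ is a family $v=(v_r)$ of elements of $\cF$, indexed by $r$ in $Z/N$, such that for some cube root of unity $\omega$,
\[
v_r|T=\omega\, e(ar^2/N)\,v_r,\qquad v_r|S=\sum_{s\bmod N}e(2ars/N)\,v_s .
\]
We call $\omega$ the multiplier. We say that $v$ is in $M(w)$ if each $v_r$ is, and that $v$ is holomorphic if no $v_r$ has a negative exponent.
\end{definition}

Applying $S$ twice we see that $v_{-r}=v_r$. By Lemma \ref{lemma2.5}, each $\pi_iv$ is a vector of the same type as $v$, while $Uv$ has type $(N,a/2)$ and multiplier $\omega^{1/2}$.

Recall (see for example \cite{Sch}) that for a suitable fourth root of unity $\epsilon$, the complex matrices
\[
\mathrm{diag}\big(\exp(2\pi i\,ar^2/N)\big)\quad\mbox{and}\quad \epsilon N^{-1/2}\big(\exp(-4\pi i\,ars/N)\big)_{r,s}
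\]
are the images of $T$ and $S$ in a representation of $SL_2(Z/N)$, the Weil representation. Since $\epsilon N^{-1/2}$ reduces to $1$, a vector with multiplier $1$ transforms by the reduction of this representation. The usual formula for the action of $\Gamma_0(N)$, in which the sign disappears mod $2$, then reads
\begin{equation}
\label{eq1}
v_r|\gamma=e(aABr^2/N)\,v_{Ar}\qquad\mbox{for }\gamma=\left(\begin{smallmatrix}A&B\\ *&*\end{smallmatrix}\right)\mbox{ in }\Gamma_0(N).
\end{equation}

\begin{definition}
\label{def3.2}
$\theta^N_r=\sum q^{b^2/3N}$, where $b$ runs over the integers, of either sign, that are prime to $6$ and $\equiv r \pmod N$.
\end{definition}

\begin{lemma}
\label{lemma3.3}
$\theta^N$ is a vector of type $(N,1/3)$ in $M(4)$, with multiplier $e(N/3)$.
\end{lemma}

\begin{proof}
Let $\vartheta_r(z)=\sum_{b\equiv r\,(N)}\left(\frac{12}{b}\right)\exp(\pi ib^2z/12N)$, so that $\vartheta_{-r}=\vartheta_r$. Take $a$ with $24a\equiv1 \pmod N$. Direct substitution and Poisson summation give
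\begin{align*}
\vartheta_r(z+1)&=\exp(2\pi iN/24)\exp(2\pi i\,ar^2/N)\,\vartheta_r(z),\\
\vartheta_r(-1/z)&=\left(\tfrac{12}{N}\right)(z/i)^{1/2}N^{-1/2}\sum_s\exp(4\pi i\,ars/N)\,\vartheta_s(z).
\end{align*}
These are the Weil matrices multiplied by scalars whose eighth powers are $\exp(2\pi iN/3)$ and $z^4$. So an element of $\Gamma(N)$, acting in weight $4$, multiplies $\vartheta_r^8$ by the value of a cubic character of $SL_2(Z/3)$. Thus $\vartheta_r^8$ is a form of weight $4$ for $\Gamma(3N)$, and it reduces to $\theta^N_r$. Raise the two formulas to the eighth power, reduce, and use Theorem \ref{theorem2.2}(a).
\end{proof}

About $\sqrt N$ of the components of $\theta^N$ have bounded order. The next result says that a holomorphic vector of bounded weight can't be much sparser than this. The proof amounts to building a Jacobi form from $v$ and specializing it at torsion points, as in \cite{EZ}.

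\begin{theorem}
\label{theorem3.4}
Suppose $-3a$ is a square mod $N$. Let $v\ne0$ be a holomorphic vector of type $(N,a)$ in $M(24)$. Then $\ord v_r\le5$ for at least $\sqrt N/24$ classes $r$.
\end{theorem}

\begin{proof}
Let $R>6N$ be prime, and choose $\lambda$ with $3a\lambda^2\equiv-R^2 \pmod N$. For $t$ in $Z/R^2$ set
\[
\Phi_t=\sum_{r\bmod N}v_{\lambda r}\,\theta^{NR^2}_{R^2r+Nt}=\sum_{b}v_{\mu b}\,q^{b^2/3NR^2}.
\]
Here $\mu=\lambda/R^2$ in $Z/N$, and $b$ runs over the integers prime to $6$ with $b\equiv Nt \pmod{R^2}$. The $\Phi_t$ lie in $M(28)$ and have no negative exponents. Note that $(R^2r+Nt)^2/NR^2\equiv R^2r^2/N+Nt^2/R^2$ mod $1$. When we apply $T$ to the first sum, the factors depending on $r$ cancel, by the choice of $\lambda$. When we apply $S$, summing over $r$ forces the two new indices mod $N$ to be equal. So $\Phi$ is a vector of type $(R^2,a')$, where $a'=N/3$ in $Z/R^2$.

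For integers $\alpha$ and $\beta$, set
\[
\Psi(\alpha,\beta)=\sum_{t\equiv\alpha\,(R)}e(2a't\beta/R^2)\,\Phi_t .
\]
Up to a root of unity this depends only on $(\alpha,\beta)$ mod $R$, and $\Psi(-\alpha,-\beta)=\Psi(\alpha,\beta)$. When $t\equiv\alpha \pmod R$ we have $t^2\equiv2\alpha t-\alpha^2 \pmod{R^2}$, and so $\Psi(\alpha,\beta)|T$ is a root of unity times $\Psi(\alpha,\alpha+\beta)$. Also,
\[
\Psi(\alpha,\beta)|S=\sum_s\Phi_s\sum_{t\equiv\alpha\,(R)}e\big(2a't(\beta+s)/R^2\big)=e(2a'\alpha\beta/R^2)\,\Psi(-\beta,\alpha).
\]
So up to non-zero scalars, $SL_2(Z)$ permutes the $\Psi(\alpha,\beta)$ through its action on $(Z/R)^2$. This action is transitive on the non-zero pairs.

Now take $b_0$ prime to $6$, with $0<b_0<6N$ and $v_{\mu b_0}\ne0$, and take $t$ with $Nt\equiv b_0 \pmod{R^2}$. The summand of $\Phi_t$ with $b=b_0$ has order bounded independently of $R$, while all the others have order $\ge(R^2-6N)^2/3NR^2$. So $\Phi_t\ne0$ for large $R$. Since $\Phi_t$ is a linear combination of the $\Psi(t,\beta)$, and $t\not\equiv0 \pmod R$, transitivity shows that $\Psi(\alpha,\beta)\ne0$ for every non-zero pair.

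By Theorem \ref{theorem2.2}(b), the average of the orders of these $R^2-1$ series is at most $28/12$. As the orders are $\ge0$, at least half of them are $\le5$. So for at least $R/3$ classes $\alpha$ mod $R$ there is a $b\equiv N\alpha \pmod R$ with $b^2\le15NR^2$ and $\ord v_{\mu b}\le5$. If $\rho$ is the number of $r$ with $\ord v_r\le5$, it follows that
\[
R/3\le\rho\,\big(2R\sqrt{15/N}+1\big).
\]
Let $R\to\infty$, and note that $6\sqrt{15}<24$.
\end{proof}

We next produce holomorphic vectors from vectors with a pole. Getting rid of a pole by passing to another class of exponents is a device used by Serre \cite{Se}. The difficulty is to show that something is left. For this we use the familiar fact that holomorphic forms obstruct principal parts; compare \cite{B}.

\begin{theorem}
\label{theorem3.5}
Let $N=dy^2$, where $d$ and $y$ are distinct primes $>3$ and $y\equiv3 \pmod 4$. Let $u$ be a vector of type $(N,a)$ in $M(3)$, with multiplier $1$. Suppose that the only term of $u$ with negative exponent is $q^{-l/N}$, occurring in the components $u_b=u_{-b}$. Suppose further that $b$ is prime to $N$, that $l$ is prime to $2N$, and that no divisor of $l$ other than $1$ is $\equiv\pm1 \pmod y$. Then some $\pi_iu$ is non-zero and holomorphic.
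\end{theorem}

\begin{proof}
Suppose not. Then $u=\pi_iu$, where $i\equiv l/N \pmod 8$ is odd. So no $u_r$ has a constant term, and by Lemma \ref{lemma2.5}(c), $u$ is in $M(-4)$.

The group $\Sigma=(Z/y)^*/\{\pm1\}$ has odd order. Summing $\sum_{g|l}\psi(g)$ over all the characters $\psi:\Sigma\to k^*$ therefore gives $1$, by the hypothesis on $l$. Fix a $\psi$ with $\sum_{g|l}\psi(g)\ne0$, and set
\[
h=\sum_{t\in\Sigma}\psi(t)\,u_{tdy}.
\]
Since $N$ divides $(dy)^2$, (\ref{eq1}) shows that $h|\gamma=\psi(A)^{-1}h$ for $\gamma$ in $\Gamma_0(N)$ with upper left entry $A$.

Let $\chi$ be the product of the odd order lift of $\psi$ with the Legendre symbol mod $y$. It is an odd Dirichlet character that reduces to $\psi$. The Eisenstein series
\[
E(z)=\sum_{m\ge1}\ \sum_{g|m}\chi(g)(m/g)^2q^m
\]
has weight $3$ and character $\chi$ for $\Gamma_0(y)$. Let $E^*$ in $M(3)$ be the reduction of $E(z/N)$, and let $F=E^*|S^{-1}$. Then $F|\gamma=\psi(A)F$ for $\gamma$ in $\Gamma_0(N)$, and no translate of $F$ by $SL_2(Z)$ has a negative exponent. So $hF$ is in $M(-1)$ and is fixed by $\Gamma_0(N)$. By Lemma \ref{lemma2.3},
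\begin{equation}
\label{eq2}
\sum_{\gamma\in\Gamma_0(N)\backslash SL_2(Z)}(h|\gamma)(F|\gamma)\quad\mbox{has constant term }0 .
\end{equation}

Let $A$ and $C$ be the entries of the first column of $\gamma$, and suppose first that $C$ isn't prime to $N$. Put $w=y^2$ if $d$ divides $C$, and $w=d$ otherwise. The first column of $\gamma T^w\gamma^{-1}$ has entries $1-ACw\equiv1 \pmod y$ and $-C^2w\equiv0 \pmod N$. So $T^w$ fixes $h|\gamma$. As $e(-lw/N)\ne1$, the exponent $-l/N$ doesn't appear in $h|\gamma$. But $h|\gamma$ is a linear combination of the $u_r$, so all its exponents are positive. This $\gamma$ contributes nothing to the constant term.

The remaining $N$ cosets are represented by the $ST^m$, $0\le m<N$, and each contributes the constant term of $(h|S)E^*$. By Definition \ref{def3.1}, the coefficient of $q^{-l/N}$ in $h|S$ is
\[
\sum_{t\in(Z/y)^*}\psi(t)\,e(2abt/y).
\]
This is the reduction of a Gauss sum for $\chi$. The Gauss sum divides $y$, so its reduction isn't $0$. Since $l$ is odd, the coefficient of $q^{l/N}$ in $E^*$ is $\sum_{g|l}\psi(g)\ne0$. As $N$ is odd, we have contradicted (\ref{eq2}).
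\end{proof}

\section{The action of $U$ on $P_n\theta^N$}
\label{section4}

From now on $K=2^\kappa$ with $\kappa\ge3$ odd, and $d$, $y$, $n$ and $n'$ denote primes $\equiv11 \pmod{24}$, with $d\ne y$. We set $N=dy^2$. Note that $Nn\equiv1 \pmod{24}$. Since $-2$ is a square mod $d$ and mod $y$, $-K$ is a square mod $N$.

\begin{definition}
\label{def4.1}
Suppose that $15K<n\le K^2/16N$.
\begin{enumerate}
\item[(1)] A pole of $(d,n)$ is a pair $(b,l)$ of positive integers with $Nn=b^2+3Kl$.
\item[(2)] $(d,n)$ is plain if it has no pole.
\item[(3)] $(d,n)$ is special if it has a pole $(b,l)$ such that $l$ is prime to $2N$, and no divisor of $l$ other than $1$ is $\equiv\pm1 \pmod y$.
\end{enumerate}
\end{definition}

In a pole, $b$ is prime to $6$ and $b<K/4$. Two odd numbers with the same square mod $K$ are congruent up to sign mod $K/2$. So $(d,n)$ has at most one pole. If it is special, then $b$ is prime to $N$.

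\begin{definition}
\label{def4.2}
An integer $m$ is attached to $d$ if $0<m\le15K$, and there is an odd $b$ with $b^2\le15NK$ and $Nm+b^2\equiv0 \pmod K$.
\end{definition}

\begin{theorem}
\label{theorem4.3}
Suppose $(d,n)$ is special and $(d,n')$ is plain. Then $c(mn)\ne c(mn')$ for at least $\sqrt N/48-4$ of the integers $m$ attached to $d$.
\end{theorem}

\begin{proof}
Write $P_n+P_{n'}=\sum c^*(m)q^{m/3}$. Since $n\equiv n'\equiv N \pmod 3$, Lemmas \ref{lemma2.6} and \ref{lemma3.3} show that $(P_n+P_{n'})\theta^N$ is a vector of type $(N,1/3)$ in $M(4)$, with multiplier $1$. Let $u$ be its image under $U^\kappa$. Then $u$ has type $(N,a)$ with $a=1/3K$, and multiplier $1$. By Lemma \ref{lemma2.5}(a) it is in $M(3)$. Explicitly,
\begin{equation}
\label{eq3}
u_r=\sum c^*(m)\,q^{(Nm+b^2)/3NK},
\end{equation}
where $b$ is prime to $6$, $b\equiv r \pmod N$, and $K$ divides $Nm+b^2$.

A negative exponent in (\ref{eq3}) must come from $m=-n$ or $m=-n'$, and so from a pole of $(d,n)$ or $(d,n')$. There is just one such pole $(b,l)$, and it contributes $q^{-l/N}$ to $u_b$ and to $u_{-b}$. By Theorem \ref{theorem3.5}, some $v=\pi_iu$ is non-zero and holomorphic. It lies in $M(24)$ by Lemma \ref{lemma2.5}(b), and $-3a=-1/K$ is a square mod $N$. Every term of $v_r$ is a term of $u_r$. So Theorem \ref{theorem3.4} gives at least $\sqrt N/24$ classes $r$ for which there is a pair $(m,b)$ as in (\ref{eq3}) with $c^*(m)=1$ and $Nm+b^2\le15NK$.

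The inequalities imposed on $n$ give $15NK<K^2/16$. As $Nm\ge-K^2/16$, each of our pairs has $|b|<K/2$. So a given $m$ accounts for at most $4$ classes $r$. If $m>0$ then $|b|<K/4$, and $m$ accounts for at most $2$ classes. Setting aside $m=-n$ and $m=-n'$, we are left with at least $(\sqrt N/24-8)/2$ positive $m$. Each of them is attached to $d$, and is smaller than $n$ and $n'$. So by Lemma \ref{lemma2.6}, $c(mn)+c(mn')=c^*(m)=1$.
\end{proof}

\begin{remark}
Since $n\equiv n' \pmod{24}$, the conclusion $c(mn)\ne c(mn')$ forces $mn$ and $mn'$ both to be $23$ mod $24$. So one of $p((mn+1)/24)$ and $p((mn'+1)/24)$ is odd, and the other is even.
\end{remark}

\section{Counting the odd and the even values}
\label{section5}

For a positive rational $z$, $\rad(z)$ is the product of the primes dividing its numerator or its denominator.

\begin{lemma}
\label{lemma5.1}
Assume (V), and let $\varepsilon>0$. There is a $C(\varepsilon)$ such that the following holds for large $K$. Let $\mathcal Z$ be a set of positive rationals with odd numerators and denominators $\le K^2$. Suppose that they are all congruent to one another mod $KZ_{(2)}$, and that each has $\rad(z)\le K^{1-\varepsilon}$. Then $\mathcal Z$ has at most $C(\varepsilon)$ elements.
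\end{lemma}

\begin{proof}
Fix $s\ge1$ with $(s+1)\varepsilon\ge3$. Choose an $s\times(s+1)$ integer matrix whose rows sum to $0$, and all of whose minors, of every size, are non-zero. This is possible, since any $s$ of the columns may be prescribed freely. Let $\Lambda_1,\ldots,\Lambda_s$ be the linear forms given by the rows. Any $s+1$ of the forms $x_0,\ldots,x_s,\Lambda_1,\ldots,\Lambda_s$ are independent. Apply (V) to these $2s+1$ forms with $\delta=1/(2s+2)$, getting a polynomial $G$.

Take $z_0,\ldots,z_s$ in $\mathcal Z$. Let $x$ be the positive primitive integer vector proportional to $(z_0,\ldots,z_s)$, and let $B=\max x_i$. Then $B\le K^{2s+2}$, and
\[
\rad(x_0\cdots x_s)\le\prod\rad(z_i)\le K^{(s+1)(1-\varepsilon)}\le K^{s-2}.
\]
The $x_i$ are congruent to one another mod $K$, so $K$ divides each $\Lambda_i(x)$. Suppose $G(x)\ne0$. Since $K$ is a power of $2$, $\rad\Lambda_i(x)\ll B/K$, and (V) gives
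\[
B^{s-\delta}\ll K^{s-2}(B/K)^s .
\]
Thus $K^2\ll B^\delta\le K$, which is false for large $K$. So $G$ vanishes on $\mathcal Z^{s+1}$, and $\mathcal Z$ has at most $\deg G$ elements.
\end{proof}

Now fix $\varepsilon$ with $0<\varepsilon<1/10$, and let $K$ be large. Choose $y$ between $\log^4K$ and $2\log^4K$, and set
\[
D=K^{1/3-\varepsilon},\qquad X=\frac{K^2}{64Dy^2}.
\]
We let $d$ run over the primes $\equiv11 \pmod{24}$ in $(D,2D]$. Every $n$ with $15K<n\le2X$ then satisfies the inequalities of Definition \ref{def4.1}. Implied constants may depend on $\varepsilon$.

\begin{lemma}
\label{lemma5.2}
Assume (V). Then no $m$ is attached to more than $C(\varepsilon)$ of the $d$.
\end{lemma}

\begin{proof}
For each $d$ to which $m$ is attached, take $b>0$ as in Definition \ref{def4.2}, and let $z=b^2/d$. Distinct primes $d$ give distinct $z$, and each $z$ is $\equiv-y^2m$ mod $K$. For large $K$,
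\[
\rad(z)\le bd\le2Dy\sqrt{30DK}\le K^{1-\varepsilon}.
\]
So Lemma \ref{lemma5.1} applies.
\end{proof}

\begin{lemma}
\label{lemma5.3}
There are $\gg DX/\log^2K$ special pairs $(d,n)$ with $X<n\le2X$.
\end{lemma}

\begin{proof}
We first count the triples $(d,n,b)$ with $X<n\le2X$, $0<b\le K/8$, $b$ prime to $6$, and
\[
dy^2n\equiv(1+K)b^2 \pmod{2K}.
\]
Their number is
\[
\frac1K\sum_{\chi\bmod 2K}\chi(y^2)\,\bar\chi(1+K)\ \sum_d\chi(d)\ \sum_n\chi(n)\ \sum_b\bar\chi^2(b).
\]
The four characters with $\chi^2=1$ are defined mod $8$. Since $dn\equiv1 \pmod 8$, the prime number theorem for progressions shows that they contribute $\gg DX/\log^2K$. For the other $\chi$, the sum over $b$ is $\ll\sqrt K\log K$ by the P\'olya--Vinogradov inequality. Orthogonality gives
\[
\sum_\chi\Big|\sum_d\chi(d)\Big|^2\ll KD,\qquad\sum_\chi\Big|\sum_n\chi(n)\Big|^2\ll X^2 .
\]
By Cauchy's inequality these $\chi$ contribute $\ll X\sqrt D\log K$. So there are $\gg DX/\log^2K$ triples.

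For each triple $b^2\le K^2/64<Nn$, and so $(d,n)$ has a pole $(b,l)$, with $l$ odd. Both $b$ and $l$ are $\le K$. They determine $dy^2n$, and with it $d$ and $n$. There are three ways in which $(d,n)$ can fail to be special.
\begin{enumerate}
\item[(1)] $d$ divides $l$. Then $d$ divides $b$ too. This accounts for at most $\sum_d(K/d)^2\ll K^2/D$ triples.
\item[(2)] $y$ divides $l$. Then $y$ divides $b$ and $y^2$ divides $l$. This accounts for at most $K^2/y^3$ triples.
\item[(3)] $l$ is prime to $y$ and has a divisor $g>1$ with $g\equiv\pm1 \pmod y$. Summing $K/g$ over these $g$, we find that there are $\ll(K\log K)/y$ such $l$. Each confines $b$ to at most two classes mod $y^2$. This accounts for $\ll(K^2\log K)/y^3$ triples.
\end{enumerate}
Since $K^2/y^2=64DX$, the total is $\ll DX/\log^3K$. The remaining triples give distinct special pairs, as a pair has only one pole.
\end{proof}

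\begin{lemma}
\label{lemma5.4}
For each $d$ there are $\gg X/\log^4K$ primes $n'$ in $(15K,2X]$ for which $(d,n')$ is plain.
\end{lemma}

\begin{proof}
Let $W=\log^3K$. There are $\gg X/\log^4K$ primes $n'\equiv11 \pmod{24}$ in $(X/W,2X/W]$. If $(b,l)$ is a pole of one of these, then $b\le K/\sqrt W$ and $l\le K/W$, and $b$ determines $l$ mod $N$. So the number of $n'$ with a pole is
\[
\ll\frac K{\sqrt W}\Big(\frac K{WN}+1\Big)\ll\frac X{\log^{9/2}K}. \qedhere
\]
\end{proof}

\begin{theorem}
\label{theorem5.5}
Assume (V). For each $\varepsilon>0$ and all sufficiently large $x$,
\[
\mathrm{odd}(x)\ge x^{13/16-\varepsilon}\qquad\mbox{and}\qquad\mathrm{even}(x)\ge x^{13/16-\varepsilon}.
\]
\end{theorem}

\begin{proof}
Fix a parity. For $15K<n\le2X$, let $J(d,n)$ be the number of $m$ attached to $d$ for which $mn\equiv23 \pmod{24}$ and $p((mn+1)/24)$ has this parity. If $(d,n)$ is special and $(d,n')$ is plain, Theorem \ref{theorem4.3} and the remark following it show that
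\[
J(d,n)+J(d,n')\ge\sqrt N/48-4\ge2\sqrt D .
\]
So for each $d$, either $J\ge\sqrt D$ on all the special pairs $(d,n)$, or $J\ge\sqrt D$ on all the plain ones. Let $s_d\le X$ be the number of special pairs $(d,n)$ with $X<n\le2X$. In either case Lemma \ref{lemma5.4} gives $\sum_nJ(d,n)\gg\sqrt D\,s_d/\log^4K$. Summing over $d$ and using Lemma \ref{lemma5.3}, we find that
\[
\sum_d\sum_nJ(d,n)\gg\frac{D^{3/2}X}{\log^6K}\gg\frac{K^{13/6-\varepsilon/2}}{\log^{14}K}.
\]

By Lemma \ref{lemma5.2}, a pair $(m,n)$ is counted on the left at most $C(\varepsilon)$ times. Distinct pairs have distinct products, since $n$ is the only prime factor of $mn$ exceeding $15K$. And $mn\le30KX\le K^{8/3+\varepsilon}$. So for large $K$, the partition function takes the chosen parity at no fewer than $K^{13/6-\varepsilon}$ integers $\le K^{8/3+\varepsilon}$.

Given $x$, let $K$ be the largest odd power of $2$ with $K^{8/3+\varepsilon}\le x$. Since
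\[
\frac{13/6-\varepsilon}{8/3+\varepsilon}>\frac{13}{16}-\varepsilon,
\]
the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} J. Bella\"{\i}che, B. Green, K. Soundararajan, Non-zero coefficients of half-integral weight modular forms mod $\ell$, Res. Math. Sci. 5 (2018); arXiv:1704.07440.

\bibitem{BN} J. Bella\"{\i}che, J.-L. Nicolas, Parit\'e des coefficients de formes modulaires, Ramanujan J. 40 (2016), 1--44.

\bibitem{B} R. Borcherds, The Gross--Kohnen--Zagier theorem in higher dimensions, Duke Math. J. 97 (1999), 219--233.

\bibitem{EZ} M. Eichler, D. Zagier, The Theory of Jacobi Forms, Birkh\"auser, 1985.

\bibitem{Ka} N. Katz, $p$-adic properties of modular schemes and modular forms, in Modular Functions of One Variable III, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem{KM} N. Katz, B. Mazur, Arithmetic Moduli of Elliptic Curves, Ann. of Math. Studies 108, Princeton, 1985.

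\bibitem{Ko} O. Kolberg, Note on the parity of the partition function, Math. Scand. 7 (1959), 377--378.

\bibitem{NRS} J.-L. Nicolas, I. Ruzsa, A. S\'ark\"ozy, On the parity of additive representation functions, with an appendix by J.-P. Serre, J. Number Theory 73 (1998), 292--317.

\bibitem{O} OpenAI, Vojta's conjecture and strong Bombieri--Lang, preprint, 11 December 2026.

\bibitem{PS} T. Parkin, D. Shanks, On the distribution of parity in the partition function, Math. Comp. 21 (1967), 466--480.

\bibitem{Sch} N. Scheithauer, The Weil representation of $SL_2(Z)$ and some applications, Int. Math. Res. Not. 2009, 1488--1545.

\bibitem{Se} J.-P. Serre, Divisibilit\'e de certaines fonctions arithm\'etiques, Enseign. Math. 22 (1976), 227--260.

\bibitem{V} P. Vojta, A more general $abc$ conjecture, Int. Math. Res. Not. 1998, no. 21, 1103--1116.

\bibitem{W} L. Wang, New lower bounds for even and odd values of the partition function, arXiv:2611.10899 (2026).

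\end{thebibliography}

\end{document}
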